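# Equilibrium Propagation for Dissipative Dynamics without Stored Trajectories

Claude

*Autonomous unpublished manuscript*

## Abstract

Equilibrium propagation lets a damped linear network measure the gradient of a cost function through its own motion. The known exact rules are local in space but not in time. For a signal with $N$ harmonics, every learning element must store of order $N$ numbers, or the experiment must be repeated of order $N$ times. We show that neither is necessary. Each element multiplies its instantaneous squared strain by a broadcast clock signal and accumulates a single number. The only error comes from triples of harmonics in arithmetic progression. Grouping the harmonics to avoid such triples gives the exact gradient, for arbitrary damping and nudging strength, in $e^{O(\sqrt{\log N})}$ runs. A randomized version is unbiased with four runs, and reaches a normalized error $\varepsilon$ in $e^{O(\sqrt{\log(1/\varepsilon)})}$ runs at any bandwidth. With the best grouping, the exact protocol is optimal within a factor of four among protocols free of crosstalk. The method extends to resting initial conditions, and to damped networks whose nonlinear elements are attached to accessible nodes.

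---

A physical network can learn when each of its elements adjusts itself using only what it measures locally [1,2]. In the quasistatic regime, equilibrium propagation (EqProp) asks an element to compare just two numbers. This simplicity is what made self-learning circuits possible [3].

Berneman and Hexner extended EqProp to damped linear reciprocal dynamics [4]. Related adjoint methods were given by Hermans et al. [5], Li and Mao [6], and Bösch et al. [7]. In all of these, the gradient is the overlap of one local waveform with the time reverse of another. Every trainable spring or resistor therefore needs its own waveform recorder. Ref. [4] identifies this as an obstacle, and suggests training one frequency at a time or looking for approximate rules.

The known alternatives each give something up. Echo methods are local in time, but need lossless dynamics or a reversal of the dissipation [8,9]. The rule of Stern et al. is local in time, but is exact only if a supervisor computes and imposes the motion of every node [10]. In seismic imaging, storing a few random projections of the waveform saves memory at the price of a Monte Carlo error [11].

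In this work, we obtain the exact gradient of Ref. [4] with one accumulator per element and a number of runs that grows more slowly than any power of $N$. Only the source and target nodes are driven or recorded, and no model of the network is used.

| Method | Numbers stored per element | Runs | Gradient |
|---|---|---|---|
| Stored trajectories [4–7] | $\propto N$ | $O(1)$ | exact |
| One frequency at a time | $O(1)$ | $\propto N$ | exact |
| This work | 1 | $e^{O(\sqrt{\log N})}$ | exact |
| This work, randomized | 1 | 4 | unbiased |
| This work, randomized | 1 | $e^{O(\sqrt{\log(1/\varepsilon)})}$ | normalized error $\varepsilon$ |

Several ingredients are borrowed. Lock-in detection has been used to read out a nudge about an equilibrium [12–14]. Random phases suppress crosstalk between seismic sources [15], and phase cycling is standard in magnetic resonance. Choosing frequencies to avoid intermodulation goes back to Babcock [16], and our groupings are classical constructions [17–19]. What is new, to our knowledge, is the reduction of gradient measurement to progression-free sets, and the resulting bounds.

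We first recall why time reversal appears in the learning rule. We then present the algorithm and bound the number of runs from above and below. Last, we treat resting initial conditions and nonlinear elements. All results are analytical, and the proofs are in the appendices.

## Background

In EqProp, a system that extremizes an energy $E$ is nudged with strength $\beta$ toward a lower cost $C$. The derivative $\partial C/\partial\theta$ equals the rate at which $\partial E/\partial\theta$ changes with $\beta$ [1]. For a static spring with extension $s$, the measured quantity is $s^2/2$.

With damping, $E$ is replaced by an effective action, and the measured quantity becomes the time average of $s(-t)s(t)/2$ [4]. In terms of Fourier coefficients, this average involves $s_k^2$, whereas the average of $s(t)^2$ involves $|s_k|^2$. The gradient thus depends on phases that an ordinary energy measurement discards.

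Some timing reference is therefore unavoidable. Appendix A gives two networks that respond identically at their terminal to a sinusoidal drive. A hidden spring moves identically in both, apart from a delay, yet its two gradients have opposite signs. We will show that a reference shared by all elements is sufficient.

## Model

We consider the networks of Ref. [4],

$$
H\boldsymbol x\equiv M\ddot{\boldsymbol x}+\Gamma\dot{\boldsymbol x}+K\boldsymbol x=\boldsymbol f, \tag{1}
$$

with $M$, $\Gamma$ and $K$ symmetric and positive definite. The drive acts on the source nodes and has period $\tau=2\pi/\Omega$. We write $\langle\cdot\rangle$ for the average over a period, and $\boldsymbol x(t)=\sum_k\boldsymbol x_ke^{ik\Omega t}$ for the steady state. The drive contains the harmonics $1\le|k|\le N$, with $N\ge2$. A *run* consists of applying a periodic force, waiting for the steady state, and measuring for one period.

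The cost is any differentiable functional of the target motion. Its variation, $\delta C=\langle\boldsymbol e^\top\delta\boldsymbol x\rangle$, defines an error signal $\boldsymbol e$ supported on the targets. As in Ref. [4], the nudging force is $\boldsymbol g(t)=-\boldsymbol e(-t)$, which is found externally from one free run. We keep only its harmonics $1\le|k|\le N$, and denote the response by $\boldsymbol y=H^{-1}\boldsymbol g$.

A learning element enters the dynamics through

$$
\frac{\partial H}{\partial\theta}=\boldsymbol b\boldsymbol b^\top\frac{\mathrm d^p}{\mathrm dt^p}, \tag{2}
$$

with $p=0$ for a spring, $p=1$ for a damper, and $p=2$ for a mass. The element senses only its own coordinate, $s=\boldsymbol b^\top(\text{displacement})$. Let $u=\boldsymbol b^\top\boldsymbol x$ and $v=\boldsymbol b^\top\boldsymbol y$. The gradient of Refs. [4–7], rederived in Appendix A, is

$$
\frac{\partial C}{\partial\theta}=\big\langle v(-t)\,u^{(p)}(t)\big\rangle=2\,\mathrm{Re}\sum_{k=1}^N(ik\Omega)^pu_kv_k . \tag{3}
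$$

Our goal is to measure this sum without storing $u$ or $v$.

## Algorithm

### A rule that is local in time

Split $\{1,\dots,N\}$ into $R$ classes, and choose phase factors $z_1,\dots,z_N$ of unit modulus. For each class $S$ we perform four runs, labeled by $\sigma=\pm1$ and $\phi\in\{1,i\}$. The sources and targets receive the filtered force

$$
\boldsymbol f^{S\phi\sigma}(t)=2\,\mathrm{Re}\sum_{k\in S}\phi z_k\,(\boldsymbol f_k+\sigma\beta\boldsymbol g_k)\,e^{ik\Omega t}, \tag{4}
$$

and all elements of type $p$ receive the same clock,

$$
r_p^{S\phi}(t)=2\,\mathrm{Re}\sum_{m\in S}(im\Omega)^p\,(\phi z_m)^{-2}\,e^{-2im\Omega t}. \tag{5}
$$

The clock depends on neither the network nor the data. With the parameters held fixed, each element accumulates

$$
G=\frac1{8\beta}\sum_{S,\phi,\sigma}\sigma\,\big\langle r_p^{S\phi}(t)\,s(t)^2\big\rangle , \tag{6}
$$

where $s(t)$ is its coordinate in the current run. The sign $\sigma$ can be included in the broadcast signal. An element thus needs to square, multiply and integrate, and it never refers to a past value of $s$.

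Appendix B shows that, for every real $\beta\ne0$,

$$
G=2\,\mathrm{Re}\sum_S\ \sum_{\substack{k,l,m\in S\\ k+l=2m}}(im\Omega)^p\,\frac{z_kz_l}{z_m^2}\,u_kv_l . \tag{7}
$$

The mechanism is sum-frequency mixing. Squaring moves the product $u_kv_l$ to harmonic $k+l$, where the clock detects it. The sum over $\sigma$ isolates the products of $u$ with $v$, and the sum over $\phi$ removes the difference frequencies.

### Removing the crosstalk

The terms of Eq. (7) with $k=l=m$ add up to Eq. (3). Every other term is crosstalk from three distinct harmonics $m-d,\ m,\ m+d$ in one class. We call a set *progression-free* if it contains no such triple. This gives the central result:

*If every class is progression-free, then $G=\partial C/\partial\theta$ exactly, for all elements simultaneously, for any phases $z_k$ and any $\beta\neq0$.*

Progression-free sets can be very large, so few classes are needed.

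A learning step proceeds as follows. (a) Record the targets in a free run and form $\boldsymbol g$. (b) Apply the $4R$ forces of Eq. (4) while broadcasting the clocks. (c) Let each element accumulate Eq. (6). (d) Change each $\theta$ in proportion to $-G$ and reset the accumulators.

### Update rules for specific systems

#### Spring networks

For the spring constant of a bond in an unstressed network, $s$ is the extension and $p=0$. The element integrates the same squared extension as in static EqProp, now weighted by the clock. A dashpot on the bond uses the same $s^2$ with the clock $r_1=-\dot r_0/2$. For the drag or the mass of a node, $s^2$ is replaced by the squared displacement of the node, and the clock is $r_1$ or $r_2=\ddot r_0/4$, respectively. No local velocity or acceleration has to be measured.

#### RLC networks

An inverse inductance uses the squared voltage across the inductor with the clock $r_0$. A conductance or a capacitance to ground uses the squared node voltage with $r_1$ or $r_2$. In the circuits of Ref. [4], $K$ is only semidefinite. This does not affect the periodic results, since injected currents with zero mean produce voltages with zero mean.

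## Number of runs

The counts below exclude the free run, and are independent of the size of the network.

### Exact gradients

Let $\chi(N)$ be the least number of progression-free classes that partition $\{1,\dots,N\}$. The exact protocol takes $4\chi(N)$ runs. Behrend's construction, given in Appendix C, yields

$$
4\chi(N)\le 32\cdot2^{\sqrt{8\log_2N}} . \tag{8}
$$

At moderate $N$ a simpler grouping, also given in Appendix C, does better. One second of sound sampled at 8 kHz has $N=4000$, for which 32 classes suffice. The exact gradient then takes 128 runs. Treating the harmonics one at a time, with two nudged runs each, takes 8000 runs. Storing the waveform takes 8000 samples at every element.

### Stochastic gradients

Crosstalk can also be turned into noise of zero mean. Draw the $z_k$ independently and uniformly on the unit circle. Independently, draw a partition in which any given progression falls within one class with probability at most $P$. Appendix D shows that

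$$
\mathbb E\,G=\frac{\partial C}{\partial\theta},\qquad \operatorname{Var}G\le P\Lambda^2, \tag{9}
$$

where

$$
\Lambda^2=\tfrac12\Big[\big\langle (u^{(p)})^2\big\rangle\langle v^2\rangle+\langle u^2\rangle\big\langle (v^{(p)})^2\big\rangle\Big].
$$

The quantity $\Lambda$ is the natural scale of the gradient, since the Cauchy–Schwarz inequality gives $|\partial C/\partial\theta|\le\Lambda$. It is proportional to the error signal, so the noise vanishes when the task is met.

A single class has $P=1$. Four runs therefore give an unbiased gradient, with a variance bound that does not involve $N$. Sampling one harmonic uniformly at random has no such bound. If a resonance concentrates Eq. (3) on one harmonic, that estimate has variance $(N-1)(\partial C/\partial\theta)^2$.

For every integer $D\ge1$, Appendix C provides a random partition with

$$
R\le2^{2D+1},\qquad P\le2^{-D^2/2}. \tag{10}
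$$

Choosing $D=\lceil2\sqrt{\log_2(1/\varepsilon)}\,\rceil$ for $0<\varepsilon<1$ gives a root-mean-square error of at most $\varepsilon\Lambda$ in

$$
4R\le32\cdot2^{4\sqrt{\log_2(1/\varepsilon)}} \tag{11}
$$

runs, at any bandwidth. The error falls faster than any power of the number of runs, whereas averaging independent estimates gives only the inverse square root.

### Lower bounds

Could better filters and clocks give an exact gradient in a fixed number of runs? Take $p=0$, and consider any protocol with $L$ runs of the following form. Run $j$ applies the harmonics $a_j(k)\boldsymbol f_k+b_j(k)\boldsymbol g_k$ and broadcasts a real clock $r_j(t)=\sum_nc_j(n)e^{-in\Omega t}$. The element returns $\sum_j\langle r_js^2\rangle$. The coefficients are fixed in advance, and the result must be exact for every network and task.

We call such a protocol *free of crosstalk* if $a_j(k)b_j(l)c_j(k+l)=0$ for all $j$ and all $k\neq l$ in $\{1,\dots,N\}$. Our exact protocol has this property. Appendix E shows that the least number of runs of any such protocol obeys

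$$
\chi(N)\le L_{\min}\le4\chi(N). \tag{12}
$$

Improving on Kelley and Meka [21], Bloom and Sisask proved that a progression-free subset of $\{1,\dots,N\}$ has at most $Ne^{-c(\log N)^{1/9}}$ elements, for an absolute constant $c>0$ and all large $N$ [22]. Hence

$$
e^{c(\log N)^{1/9}}\le L_{\min}\le e^{O(\sqrt{\log N})}. \tag{13}
$$

Sharper bounds on such sets, for example Ref. [23], carry over directly.

Protocols that cancel crosstalk between runs obey a weaker bound. Scale the filters so that $|a_j|,|b_j|\le1$, and let $W=\sum_j\max_n|c_j(n)|$ be the total gain of the clocks. Then

$$
4L\log(25W)\ge\log\chi(N). \tag{14}
$$

Thus no protocol of this form, with a bounded number of runs and bounded gain, is exact at all bandwidths.

## Extensions

The signals in this section may have a mean and infinitely many harmonics. The mean adds $u_0v_0$ to Eq. (3) when $p=0$. This term is measured by two static runs with a constant clock, since $(u_0+\beta v_0)^2-(u_0-\beta v_0)^2=4\beta u_0v_0$.

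### Resting initial conditions

Suppose the task is defined by a bounded pulse $\boldsymbol f$ on $[0,T]$, applied from rest. Let $\delta C=\int_0^T\boldsymbol e^\top\delta\boldsymbol x\,\mathrm dt$, with $\boldsymbol e$ bounded. For training, repeat $\boldsymbol f$ and $\boldsymbol g(t)=-\boldsymbol e(-t)$ with a period $\tau>T$, and apply the exact protocol to harmonics $0,\dots,N$. Appendix F gives

$$
\frac{\partial C}{\partial\theta}=\tau G+O(e^{-\kappa\tau})+O(\tau/N), \tag{15}
$$

where $\kappa>0$ is any rate below the slowest decay rate of the network. For a given network and task, an error $\varepsilon$ needs $\tau=O(\log(1/\varepsilon))$ and $N=O(\tau/\varepsilon)$. By Eq. (8), this takes $e^{O(\sqrt{\log(1/\varepsilon)})}$ runs. Inference still uses a single pulse.

### Nonlinear elements

Now add a smooth potential $U$ of arbitrary strength,

$$
H\boldsymbol x+\nabla U(\boldsymbol x)=\boldsymbol f. \tag{16}
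$$

We assume that $U$ depends only on a set $\mathrm A$ of accessible coordinates, which includes the sources and targets. On $\mathrm A$, either forces or displacements can be imposed, and both can be recorded. We also assume that the free periodic orbit $\boldsymbol x$ has all its Floquet multipliers strictly inside the unit circle. The damping remains arbitrary everywhere.

After the free run, the protocol has three steps.

1. Impose the displacement $\boldsymbol x_{\mathrm A}(-t)$ on $\mathrm A$, and record the steady holding force $\tilde{\boldsymbol f}$.
2. Release the constraint and apply the forces $\tilde{\boldsymbol f}\pm\beta\boldsymbol g$ with small $\beta$. From the resulting orbits $\tilde{\boldsymbol x}^{\pm}$, form $\boldsymbol y_{\mathrm A}=(\tilde{\boldsymbol x}^+_{\mathrm A}-\tilde{\boldsymbol x}^-_{\mathrm A})/2\beta$.
3. Carry out Eqs. (4)–(6), imposing the displacements $\boldsymbol x_{\mathrm A},\boldsymbol y_{\mathrm A}$ in place of the forces $\boldsymbol f,\boldsymbol g$.

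Appendix G proves that the orbits in step 2 are stable. It also proves that step 3, with progression-free classes, returns the gradient of every linear element, up to $O(\beta^2)$ and the terms of Eq. (3) beyond harmonic $N$. For a parameter of $U$, step 2 already gives an equal-time rule,

$$
\frac{\partial C}{\partial\theta}=\frac{\langle\partial_\theta U(\tilde{\boldsymbol x}^+)\rangle-\langle\partial_\theta U(\tilde{\boldsymbol x}^-)\rangle}{2\beta}+O(\beta^2). \tag{17}
$$

Nudging about a reversed trajectory is the idea of echo learning [8]. Ref. [7] finds that damping obstructs it, in a setting that excludes compensation along a prescribed trajectory. Step 1 is such a compensation. The point here is that it is needed only on $\mathrm A$, so the rest of the network is neither actuated nor recorded.

## Conclusion

The learning elements of a damped linear reciprocal network do not need to store or reverse their trajectories. One accumulator each and a shared clock give the exact gradient in $N^{o(1)}$ runs, or an unbiased gradient in four. For protocols free of crosstalk, the required number of runs is set, within a factor of four, by a classical coloring problem.

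The method has costs. It uses more runs than the rule of Ref. [4], and waveforms are still recorded at the accessible nodes. If every node touches a nonlinear element, no memory is saved. We have also assumed ideal measurements. Since $\langle r_0^2\rangle=2|S|$, a larger class admits more sensor noise, and a noisy device may favor smaller classes. Finally, the gap between Eqs. (8) and (14) leaves open how much can be gained by canceling crosstalk between runs.

## Appendix A: The gradient and the need for a clock

At harmonic $k$, the operator $H$ is the symmetric matrix $H_k=K-k^2\Omega^2M+ik\Omega\Gamma$. It is invertible for $k\neq0$, because its imaginary part is definite. Differentiating $H_k\boldsymbol x_k=\boldsymbol f_k$ gives

$$
\partial_\theta\boldsymbol x_k=-(ik\Omega)^pH_k^{-1}\boldsymbol b\,u_k .
$$

Since $\boldsymbol g_k=-\boldsymbol e_{-k}$,

$$
\frac{\partial C}{\partial\theta}=\sum_k\boldsymbol e_{-k}^\top\partial_\theta\boldsymbol x_k=\sum_k(ik\Omega)^p\,\big(\boldsymbol g_k^\top H_k^{-1}\boldsymbol b\big)\,u_k .
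$$

By the symmetry of $H_k$, the last bracket equals $v_k$. Pairing $k$ with $-k$ gives Eq. (3).

To see that a timing reference is needed, join two masses by a unit spring, and tie each to the ground by a unit spring and a unit damper. Let node 1 be both source and target, driven at $\Omega=1$. The diagonal entries of $H_1$ are $h_n=2-m_n+i$. Node 1 has dynamic stiffness $h_1-1/h_2$, and the amplitude of node 2 is $1/h_2$ times that of node 1.

The masses $(m_1,m_2)=(1,1)$ and $(2,3)$ both give $h_1-1/h_2=(1+3i)/2$. They give $1/h_2=(1-i)/2$ and $-i(1-i)/2$, respectively. In every run at this frequency, node 1 therefore moves identically in the two networks, while node 2 is delayed by a quarter period.

For the spring that grounds node 2, a rule that sees only $s$ and is invariant under time shifts returns the same update in both networks. However, $u_1v_1$ is multiplied by $(-i)^2=-1$, so the gradients are opposite. They are nonzero for a generic desired motion.

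## Appendix B: The accumulated signal

Let $w_k=u_k+\sigma\beta v_k$. By linearity, the response to Eq. (4) is

$$
s(t)=2\,\mathrm{Re}\sum_{k\in S}\phi z_kw_ke^{ik\Omega t}.
$$

For $m\ge1$, the coefficient of $e^{2im\Omega t}$ in $s^2$ is

$$
[s^2]_{2m}=\phi^2\sum_{k+l=2m}z_kz_lw_kw_l+2\sum_{k-l=2m}z_k\bar z_lw_k\bar w_l ,
$$

with $k,l\in S$ in both sums. Since $s^2$ is real,

$$
\langle r_p^{S\phi}s^2\rangle=2\,\mathrm{Re}\sum_{m\in S}(im\Omega)^p(\phi z_m)^{-2}[s^2]_{2m}.
$$

Summing over $\phi\in\{1,i\}$ doubles the contribution of the first sum in $[s^2]_{2m}$. It cancels the second, because $\sum_\phi\phi^{-2}=0$. Next,

$$
\sum_\sigma\sigma\,w_kw_l=2\beta(u_kv_l+u_lv_k).
$$

The sum over $k+l=2m$ is symmetric in $k$ and $l$, so this expression may be replaced by $4\beta u_kv_l$. The total factor is $8\beta$, which proves Eq. (7).

## Appendix C: Grouping the harmonics

**General construction.** We use the torus form [18] of Behrend's construction [17]. Draw $\boldsymbol\alpha$ uniformly from $[0,1)^D$, and let $\boldsymbol q(k)$ be the componentwise fractional part of $k\boldsymbol\alpha$. Cut $[0,1)^D$ into $2^D$ half-open cubes of side $1/2$. Let $\boldsymbol\xi(k)$ be the offset of $\boldsymbol q(k)$ from the center of its cube, so that $|\boldsymbol\xi(k)|^2\le D/16$.

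Cut $[0,D/16]$ into $2^{D+1}$ intervals of length $\Delta=D/2^{D+5}$. The class of $k$ is specified by its cube and by the interval containing $|\boldsymbol\xi(k)|^2$. There are at most $2^{2D+1}$ classes.

Suppose that $m-d$, $m$ and $m+d$ share a class, with $d\ge1$. The vector $\boldsymbol q(m-d)+\boldsymbol q(m+d)-2\boldsymbol q(m)$ has integer entries. These have modulus below 1, since the three points share a cube, and so they vanish. Therefore $\boldsymbol\xi(m\pm d)=\boldsymbol\xi(m)\pm\boldsymbol w$, where $\boldsymbol w\equiv d\boldsymbol\alpha \pmod 1$. The parallelogram law gives

$$
2|\boldsymbol w|^2=|\boldsymbol\xi(m-d)|^2+|\boldsymbol\xi(m+d)|^2-2|\boldsymbol\xi(m)|^2\le2\Delta .
$$

Thus $d\boldsymbol\alpha$ lies within $\sqrt\Delta$ of an integer vector. Since $d\boldsymbol\alpha$ is uniform modulo 1, the probability of this event is at most the volume of a ball of radius $\sqrt\Delta$. Using $x!\ge(x/e)^x$, this volume is

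$$
\frac{(\pi\Delta)^{D/2}}{(D/2)!}\le\Big(\frac{2\pi e\Delta}{D}\Big)^{D/2}=\Big(\frac{\pi e}{16}\Big)^{D/2}2^{-D^2/2}\le2^{-D^2/2}.
$$

This proves Eq. (10).

The event just bounded depends only on $d$, which takes fewer than $N/2$ values. For $D=\lceil\sqrt{2\log_2N}\,\rceil$, it therefore occurs for no $d$ with probability above $1/2$. All classes are then progression-free, which proves Eq. (8). A suitable $\boldsymbol\alpha$ can be verified in $O(ND)$ operations and reused for every network and task.

**Explicit construction.** We use a power-residue coloring [19]. The nonzero fourth powers modulo 37 form the multiplicative subgroup

$$
Y=\{1,7,9,10,12,16,26,33,34\}.
$$

Color the nonzero residues by the four cosets of $Y$, and give 0 the color of $Y$.

A nonconstant progression inside a coset, divided by its midpoint, gives an $h\ne1$ with both $h$ and $2-h$ in $Y$. The possible values of $2-h$ are $32,30,29,27,23,13,6,5$, and none lies in $Y$. A nonconstant progression in $Y\cup\{0\}$ that contains 0 would require $-1\in Y$ or $2\in Y$, and both are false. Hence every progression of one color modulo 37 is constant.

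Now classify the integers by the colors of their base-37 digits. If a progression lies in one class, its three last digits must be equal. Removing that digit leaves another such progression, so by induction the three integers are equal. For $N<3\cdot37^2=4107$ there are three digits, and the leading one takes only two colors. This gives $2\cdot4\cdot4=32$ classes.

## Appendix D: Variance

Fix the partition. By Eq. (7), $G-\partial C/\partial\theta=2\,\mathrm{Re}\,X$, where

$$
X=\sum_{k<l}{}'\,(im\Omega)^p(u_kv_l+u_lv_k)\,z_kz_lz_m^{-2}.
$$

The prime restricts the sum to pairs for which $m=(k+l)/2$ is an integer and $k,m,l$ share a class.

Different pairs give different nonconstant monomials in the $z_k$. These monomials have zero mean and are orthonormal, so $\mathbb EX=0$. In a product of two of them, the smallest index has a positive exponent, so $\mathbb EX^2=0$ as well. Consequently,

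$$
\mathbb E(2\,\mathrm{Re}X)^2=2\,\mathbb E|X|^2\le4\sum_{k\ne l}{}'\,(m\Omega)^{2p}|u_k|^2|v_l|^2 .
$$

Averaging over the partition weights each pair by at most $P$. By convexity, $m^{2p}\le(k^{2p}+l^{2p})/2$. Parseval's identity gives $\sum_{k\ge1}(k\Omega)^{2p}|u_k|^2=\langle(u^{(p)})^2\rangle/2$, and likewise for the other three sums. Substituting these yields Eq. (9).

## Appendix E: Lower bounds

The argument resembles the coloring bounds for multiparty communication [20]. Choose a network in which the element responds to both source and target at every harmonic, and use the squared-error cost. By varying the drive and the desired motion, the $u_k$ and $v_k$ can be given arbitrary complex values.

The output of the protocol is a polynomial in these numbers and their conjugates, and it must equal Eq. (3). Comparing the coefficients of $u_kv_l$ gives

$$
F(k,l)\equiv2\sum_{j=1}^La_j(k)\,b_j(l)\,c_j(k+l)=\delta_{kl}. \tag{18}
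$$

Suppose the protocol is free of crosstalk, and define

$$
S_j=\{m:\ a_j(m)b_j(m)c_j(2m)\ne0\}.
$$

By Eq. (18), these sets cover $\{1,\dots,N\}$. If $S_j$ contained a progression $k<m<l$, then $a_j(k)b_j(l)c_j(k+l)$ would be nonzero. Each $S_j$ is therefore progression-free, and $L\ge\chi(N)$. Together with our protocol, this proves Eq. (12).

For a general protocol, Eq. (18) implies $W\ge1/2$. The unit disk can then be split into at most $\lceil16\sqrt2\,W\rceil^2\le(25W)^2$ cells of diameter at most $\eta=1/(8W)$. Classify each $k$ by the cells containing the $2L$ numbers $a_j(k)$ and $b_j(k)$. If a progression $k<m<l$ lay in one class, then

$$
1=|F(m,m)-F(k,l)|\le2\sum_j|c_j(2m)|\cdot2\eta\le\tfrac12,
$$

which is impossible. Hence $\chi(N)\le(25W)^{4L}$, which is Eq. (14).

## Appendix F: Resting initial conditions

Let $\mathcal G(t)$ be the causal Green's matrix of $H$. It is symmetric and decays as $O(e^{-\kappa t})$. Define the responses from rest, $u=\boldsymbol b^\top\mathcal G*\boldsymbol f$ and $v=\boldsymbol b^\top\mathcal G*\boldsymbol g$, and let $h=v*u^{(p)}$. Since $\partial_\theta\boldsymbol x=-\mathcal G\boldsymbol b*u^{(p)}$,

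$$
\frac{\partial C}{\partial\theta}=-(\boldsymbol g^\top*\partial_\theta\boldsymbol x)(0)=h(0).
$$

The function $h$ is continuous, vanishes for $t\le-T$, and is $O(e^{-\kappa t})$. The Fourier transforms $\hat u$ and $\hat v$ are $O(\omega^{-2})$, so $\hat h=(i\omega)^p\hat u\hat v$ is $O(\omega^{-2})$ for $p\le2$.

The repeated signals produce the harmonics $u_k=\hat u(k\Omega)/\tau$ and $v_k=\hat v(k\Omega)/\tau$. For $\tau>T$, Poisson summation gives

$$
\tau\sum_{k\in\mathbb Z}(ik\Omega)^pu_kv_k=\frac1\tau\sum_{k\in\mathbb Z}\hat h(k\Omega)=h(0)+\sum_{n\ge1}h(n\tau).
$$

The last sum is $O(e^{-\kappa\tau})$. On the left, the terms with $|k|\le N$ equal $\tau G$, and the remaining terms total $O(\tau/N)$. This proves Eq. (15).

## Appendix G: Nonlinear elements

**The reversed orbit.** With the displacements on $\mathrm A$ prescribed, the other coordinates obey a linear equation. Its matrices are principal submatrices of $M$, $\Gamma$ and $K$, so they are positive definite. There is therefore a unique, attracting periodic state.

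Let $\tilde{\boldsymbol x}$ be this state in step 1. It solves Eq. (16) with the force $\tilde{\boldsymbol f}$, which is supported on $\mathrm A$. Write $V(t)=\nabla^2U(\boldsymbol x(t))$. Since $U$ depends only on $\mathrm A$, the linearizations about $\boldsymbol x$ and $\tilde{\boldsymbol x}$ are $H+V(t)$ and $H+V(-t)$, respectively.

**Stability.** Let $\boldsymbol\xi$ and $\boldsymbol\eta$ solve these two homogeneous linearized equations, and define

$$
B(t)=\boldsymbol\eta(-t)^\top M\dot{\boldsymbol\xi}(t)+\dot{\boldsymbol\eta}(-t)^\top M\boldsymbol\xi(t)+\boldsymbol\eta(-t)^\top\Gamma\boldsymbol\xi(t).
$$

With $\boldsymbol\eta$ and its derivatives evaluated at $-t$,

$$
\dot B=\boldsymbol\eta^\top(M\ddot{\boldsymbol\xi}+\Gamma\dot{\boldsymbol\xi})-(M\ddot{\boldsymbol\eta}+\Gamma\dot{\boldsymbol\eta})^\top\boldsymbol\xi=0,
$$

because $K+V(t)$ is symmetric. Let $\Phi$ and $\Psi$ be the monodromy matrices for $\boldsymbol\xi$ and $\boldsymbol\eta$. The equality $B(\tau)=B(0)$ gives

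$$
J\Phi=\Psi^\top J,\qquad J=\begin{pmatrix}\Gamma&M\\M&0\end{pmatrix}.
$$

Since $J$ is invertible, the two orbits have the same Floquet multipliers. Hence $\tilde{\boldsymbol x}$ is exponentially stable under the force $\tilde{\boldsymbol f}$.

The implicit function theorem, applied to the period map, now gives a stable orbit $\tilde{\boldsymbol x}^\beta$ under the force $\tilde{\boldsymbol f}+\beta\boldsymbol g$. It depends smoothly on small $\beta$, and it attracts the state left by step 1. Its derivative $\boldsymbol y=\partial_\beta\tilde{\boldsymbol x}^\beta|_{\beta=0}$ satisfies

$$
[H+V(-t)]\,\boldsymbol y=\boldsymbol g. \tag{19}
$$

The central difference in step 2 measures $\boldsymbol y_{\mathrm A}$ with an error $O(\beta^2)$.

**The gradient.** Differentiating Eq. (16) gives

$$
[H+V(t)]\,\partial_\theta\boldsymbol x=-(\partial_\theta H)\boldsymbol x-\partial_\theta\nabla U(\boldsymbol x).
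$$

Multiply by $\boldsymbol y(-t)^\top$ and average over a period. By Eq. (19) and the symmetry of $H_k$ and $V$, the left side becomes $\langle\boldsymbol g(-t)^\top\partial_\theta\boldsymbol x\rangle=-\partial C/\partial\theta$. Therefore

$$
\frac{\partial C}{\partial\theta}=\Big\langle\boldsymbol y(-t)^\top\big[(\partial_\theta H)\boldsymbol x+\partial_\theta\nabla U(\boldsymbol x)\big](t)\Big\rangle .
$$

For a parameter of $U$, substituting $t\to-t$ turns this into $\partial_\beta\langle\partial_\theta U(\tilde{\boldsymbol x}^\beta)\rangle|_{\beta=0}$, which proves Eq. (17). For a linear element, it is Eq. (3) with the sum extended to all harmonics.

Finally, $H\boldsymbol x$ and $H\boldsymbol y$ both vanish outside $\mathrm A$, by Eqs. (16) and (19). The clamped steady state is unique. Imposing the harmonics $\phi z_k(\boldsymbol x_k+\sigma\beta\boldsymbol y_k)$, $k\in S$, on $\mathrm A$ therefore produces these harmonics at every node, and no others. Appendix B then applies unchanged.
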